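\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
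\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Contravariant pairings between arbitrary modules in category $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the contravariant pairings between any two standard Whittaker modules over a complex semisimple Lie algebra, with no condition on their weights or on their characters $\eta,\zeta$. The space of pairings is zero or has dimension $|W_\eta\cap W_\zeta|$, and we compute all the corresponding extension groups. For any two objects of the Mili\v{c}i\'{c}--Soergel category $\N$, we show that each contravariant pairing is given by a convergent series attached to a unique pairing between their Jacquet modules. We then prove that the twisted $\n$-finite dual of a module with character $\eta$ is naturally the sum of $|W_\eta|$ copies of its image under an exact duality. This duality fixes the simple modules and exchanges standard and costandard modules at every infinitesimal character.
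\end{abstract}

\maketitle

\section{Introduction}

This paper determines the contravariant pairings between any two standard Whittaker modules. It also reduces the same problem for any two objects of category $\N$ to highest weight theory. We first recall what was known.

Let $\g=\nb\oplus\h\oplus\n$ be a complex semisimple Lie algebra of rank $r$, with transpose antiautomorphism $\tau$. A bilinear pairing between $\g$-modules $V$ and $V'$ is \emph{contravariant} if $\langle uv,v'\rangle=\langle v,\tau(u)v'\rangle$ for all $u\in U(\g)$. Let $\g$ act on the full linear dual $V'^*$ through $\tau$. The space of contravariant pairings is then
\[
\Psi(V,V')=\Hom_\g(V,V'^*).
\]
A weight $\lambda$ and a character $\eta$ of $\n$ determine a standard Whittaker module $M(\lambda,\eta)$, which is the Verma module $M(\lambda)$ when $\eta=0$. The character also determines a parabolic subgroup $W_\eta$ of the Weyl group.

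A Verma module has one contravariant form up to scalar \cite{Sh}. Brown and Romanov found that the contravariant forms on $M(\lambda,\eta)$ make up a space of dimension $|W_\eta|$ \cite{BR1}. As a result, the usual construction of the duality on category $\mc O$ does not give a duality on $\N$. They later obtained a substitute \cite[Thm.~5.2]{BR2}: if $\lambda+\rho$ is regular, then $\Psi(M(\lambda,\eta),M(\mu))$ is a line for $\mu\in W_\eta\cdot\lambda$ and is zero otherwise. Eberhardt and Romanov deformed this pairing to define Jantzen filtrations \cite{ER}. Chen and Wang proved an $\Ext^1$-vanishing result between standard Whittaker modules and completed dual Verma modules, which also covers certain Lie superalgebras \cite[\S3.1]{CW}.

In these results, either the two modules coincide or the second is a Verma module. Our first theorem removes this restriction and the regularity hypothesis, and it holds in all cohomological degrees.

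\begin{theorem*}[Theorem \ref{thm:standard}]
For all weights $\lambda,\mu$, all characters $\eta,\zeta$ of $\n$, and all $k\geq0$,
\[
\dim\Ext^k_\g\bigl(M(\lambda,\eta),M(\mu,\zeta)^*\bigr)=
\begin{cases}
|W_\eta\cap W_\zeta|\binom rk&\text{if }W_\eta\cdot\lambda\cap W_\zeta\cdot\mu\neq\emptyset,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem*}

The theorem of \cite{BR2} is the case where $k=0$, $\zeta=0$ and $\lambda+\rho$ is regular.

Our second theorem drops the assumption that the modules are standard. Each $V\in\N$ has a Jacquet module $JV=\bigoplus_aV_a$, which is a finite iterated extension of highest weight modules. Each $v\in V$ has components $v_a\in V_a$, usually infinitely many (Section \ref{sec:jacquet}).

\begin{theorem*}[Theorem \ref{thm:series}, Corollary \ref{cor:comparison}]
Let $V,V'\in\N$. For every $\psi\in\Psi(JV,JV')$, the series
\[
\langle v,v'\rangle_\psi=\sum_a\psi(v_a,v'_a)
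\]
converges absolutely. Its sum is a contravariant pairing between $V$ and $V'$, and each contravariant pairing arises from exactly one $\psi$. Moreover, $\Ext^k_\g(V,V'^*)\cong\Ext^k_\g(JV,(JV')^*)$ for all $k$.
\end{theorem*}

Both proofs let the pairings vary over a torus, where they form the solutions of a flat connection. The composition factors of this connection are quantum Toda connections, and these are irreducible of rank $|W_\eta\cap W_\zeta|$. This has four further consequences. Write $\N(\eta)$ for the summand of $\N$ with character $\eta$.
\begin{enumerate}
\item On $\N(\eta)\times\N(\zeta)$, the bifunctor $\Ext^k_\g(V,V'^*)$ is a direct sum of $|W_\eta\cap W_\zeta|$ isomorphic bifunctors (Theorem \ref{thm:splitting}). All nonzero pairings between two given standard modules have the same radicals (Corollary \ref{cor:radicals}).
\item The category $\N(\eta)$ has an exact duality $V\mapsto V^\vee$ which fixes the simple objects, such that the $\eta$-twisted $\n$-finite part of $V^*$ is naturally $(V^\vee)^{\oplus|W_\eta|}$ (Theorem \ref{thm:duality}). The obstruction found in \cite{BR1} is therefore only a constant multiplicity.
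\item The costandard modules of \cite{BR2} are the duals of the standard modules. Their characterization by socle and composition factors holds for all weights (Corollary \ref{cor:costandard}).
\item The space of pairings between two simple modules has dimension $0$ or $|W_\eta\cap W_\zeta|$. We determine which case occurs when one of $W_\eta,W_\zeta$ contains the other (Theorem \ref{thm:simple}). When neither does, we prove a necessary condition and a sufficient condition, but not a complete combinatorial rule.
\end{enumerate}

\begin{remark}
Dualities on parts of $\N$ can also be obtained from holonomic duality or from the equivalences of \cite{MS}; compare \cite{BR2}. The point of (2) is that the duality is a direct summand of the linear dual, uniformly in the infinitesimal character.

Several of our tools are classical. The link between Whittaker vectors and the Toda lattice is due to Kostant; see \cite{Et} for Toda eigenfunctions obtained by pairing Whittaker vectors in completed Verma modules. Our passage to Jacquet modules by asymptotic expansion follows Casselman's construction of the canonical pairing for Harish-Chandra modules, recalled in \cite[\S2.2]{YD}. Campbell computed the geometric Jacquet functor of the nondegenerate Whittaker sheaf \cite{Ca}.
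\end{remark}

Sections \ref{sec:alg} and \ref{sec:geom} collect the algebraic and geometric tools. Section \ref{sec:homology} constructs the connections as Lie algebra homology groups and computes them for standard modules. Sections \ref{sec:standard} and \ref{sec:general} prove the two theorems above. Section \ref{sec:duality} constructs the duality, and Section \ref{sec:simple} treats simple modules.

\section*{Index of Notation}
\begin{itemize}[leftmargin=*]
\item $\Pi\subset\Sigma^+\subset\Sigma$: simple roots, positive roots, roots.
\item $x_\alpha\in\g_\alpha$, $y_\alpha\in\g_{-\alpha}$: Chevalley root vectors; $\tau$ exchanges them and fixes $\h$.
\item $W$: the Weyl group, with dot action $w\cdot\lambda=w(\lambda+\rho)-\rho$.
\item $\lev_I$, $\n^I$, $W_I$: Levi factor, nilradical and Weyl group for the standard parabolic subalgebra given by $I\subseteq\Pi$.
\item $Z_I$: the center of $U(\lev_I)$.
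\item $\ch\n$: the characters of $\n$, extended to $U(\n)$; $\Pi_\eta=\{\alpha\in\Pi:\eta(x_\alpha)\ne0\}$.
\item $\lev_\eta$, $\n^\eta$, $W_\eta$, $Z_\eta$: the objects for $I=\Pi_\eta$; $\Sigma^+_\eta$: the positive roots of $\lev_\eta$.
\item $M(\mu)$, $M^\vee(\mu)$, $L(\mu)$: Verma, dual Verma and simple highest weight modules.
\item $[V]$: the class of $V$ in the Grothendieck group.
\item $\Ext_\g$: extensions in the category of all $\g$-modules.
\end{itemize}

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Standard and simple modules}
An element $u\in U(\g)$ of weight zero is uniquely a sum
\[
u=\sum_\beta u_\beta,\qquad u_\beta\in U(\nb)_{-\beta}\,U(\h)\,U(\n)_\beta .
\]
By Harish-Chandra's theorem, $z\mapsto z_0$ is a degree-preserving isomorphism from $Z_I$ onto the invariants in $U(\h)$ for the dot action of $W_I$. In particular, $\tau$ fixes $Z_I$ pointwise. Let $\C_\lambda$ be the $Z_I$-module given by $z\mapsto\lambda(z_0)$.

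For $K\subseteq I$, the inclusion of invariant rings gives an embedding
\begin{equation}\label{eq:HC}
Z_I\hookrightarrow Z_K,\qquad z\mapsto\sum_{\beta\in\Z K}z_\beta .
\end{equation}
Indeed, this sum has the same term $z_0$ as $z$. It lies in $Z_K$ because it is the first component of $z$ in the $\ad\lev_K$-stable decomposition $U(\g)=U(\lev_K)\oplus(\tau(\n^K)U(\g)+U(\g)\n^K)$.

For a $U(\n)$-module $X$, let $(X)_\eta$ be the set of vectors killed by some power of $\ker\eta\subset U(\n)$. If $X$ is a $\g$-module, then so is $(X)_\eta$, since $\n$ acts nilpotently on $\g$.

\begin{definition}
The category $\N$ consists of the finitely generated $\g$-modules which are locally finite over both $U(\n)$ and the center $Z(\g)$. Its full subcategory $\N(\eta)$ consists of the objects with $V=(V)_\eta$. The \emph{standard Whittaker modules} are
\[
M(\lambda,\eta)=U(\g)\otimes_{U(\lev_\eta\oplus\n^\eta)}Y(\lambda,\eta),
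\]
where $Y(\lambda,\eta)=U(\lev_\eta)\otimes_{Z_\eta\otimes U(\n\cap\lev_\eta)}(\C_\lambda\otimes\C_\eta)$ and $\n^\eta$ acts on it by zero.
\end{definition}

\begin{proposition}[\cite{McD,MS}]\label{prop:facts}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Objects of $\N$ have finite length, and $\N=\bigoplus_\eta\N(\eta)$.
\item The module $M(\lambda,\eta)$ lies in $\N(\eta)$, has the same infinitesimal character as $M(\lambda)$, and has a unique simple quotient $L(\lambda,\eta)$. This gives a bijection between dot orbits of $W_\eta$ and simple objects of $\N(\eta)$.
\item The center $\z$ of $\lev_\eta$ acts semisimply on $M(\lambda,\eta)$. Its weights are at most $\lambda|_\z$ in the order defined by $\Pi\setminus\Pi_\eta$. The weight space of $\lambda|_\z$ is the simple $\lev_\eta$-module $Y(\lambda,\eta)$.
\end{enumerate}
\end{proposition}

Every composition factor of the maximal submodule of $M(\lambda,\eta)$ is therefore some $L(\lambda',\eta)$ with $\lambda'\in W\cdot\lambda$ and $\lambda'|_\z<\lambda|_\z$. Induction gives two consequences. First, the standard modules form a basis of the Grothendieck group. Second, we may argue by \emph{d\'evissage}: a property holds throughout $\N(\eta)$ if it holds for standard modules and passes from any two terms of a short exact sequence to the third.

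\subsection{Universal Whittaker modules}
Let $Q_\eta=U(\g)\otimes_{U(\n)}\C_\eta$, with generator $\omega_\eta$. For $z\in Z_\eta$, the algebra $\n$ acts on $z\omega_\eta$ by $\eta$. Hence $Z_\eta$ acts on $Q_\eta$ by the endomorphisms $u\omega_\eta\mapsto uz\omega_\eta$, and $M(\lambda,\eta)=Q_\eta\otimes_{Z_\eta}\C_\lambda$. The next lemma is a form of \cite[Lem.~4.1]{BR2}.

\begin{lemma}\label{lem:free}
The module $Q_\eta$ is free of rank $|W_\eta|$ over $U(\nb)\otimes Z_\eta$. The module $M=M(\lambda,\eta)$ is free over $U(\nb)$, and the $\h$-composition factors of $M/\nb M$ have weights $w\cdot\lambda$, one for each $w\in W_\eta$. Every object of $\N$ is finitely generated over $U(\nb)$.
\end{lemma}

\begin{proof}
Filter $Q_\eta\cong U(\nb)\otimes U(\h)$ by degree in $\h$. If $z\in Z_\eta$ has degree $d$, then each $z_\beta$ with $\beta\ne0$ has degree at most $d-2$ in $\h$. So $\gr Z_\eta=S(\h)^{W_\eta}$ acts on $\gr Q_\eta$ by multiplication, and freeness follows from Chevalley's theorem.

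The quotient $M/\nb M=U(\h)\otimes_{Z_\eta}\C_\lambda$ has dimension $|W_\eta|$ and is supported on $W_\eta\cdot\lambda$. The group $W_\eta$ permutes its generalized weight spaces transitively, which gives the composition factors. The last assertion follows from Proposition \ref{prop:facts}.
\end{proof}

\subsection{Twisted duals}
Put $\DD_\eta V'=(V'^*)_\eta$. For $V\in\N(\eta)$ we have
\[
\Psi(V,V')=\Hom_\g(V,\DD_\eta V').
\]
If $V'\in\N$, then an ideal of finite codimension in $Z(\g)$ kills $V'^*$. Hence $\DD_\eta V'$ is a union of submodules lying in $\N(\eta)$.

On category $\mc O$, the functor $\DD_\eta$ is the usual duality followed by Backelin's Whittaker functor. Call $\mu$ \emph{$\eta$-antidominant} if $\alpha^\vee(\mu+\rho)\notin\Z_{>0}$ for all $\alpha\in\Sigma_\eta^+$.

\begin{proposition}[{\cite[Prop.~6.9]{Ba}}]\label{prop:backelin}
For every $\mu$, we have $\DD_\eta M^\vee(\mu)\cong M(\mu,\eta)$. The module $\DD_\eta L(\mu)$ is isomorphic to $L(\mu,\eta)$ if $\mu$ is $\eta$-antidominant, and is zero otherwise.
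\end{proposition}

We will use the following standard consequence of the Artin--Rees lemma.

\begin{lemma}\label{lem:AR}
The functor $\DD_\eta$ is exact on $\N$. For $V\in\N(\eta)$ and $V'\in\N$, the map $\Ext^k_\g(V,\DD_\eta V')\to\Ext^k_\g(V,V'^*)$ is bijective for all $k$.
\end{lemma}

\begin{proof}
The ideal $\m=\ker\eta$ is the image of the augmentation ideal under an automorphism of $U(\n)$. As $\n$ is nilpotent, $\m$ has the Artin--Rees property \cite{McC}: given finitely generated modules $X'\subseteq X$ and $i\ge0$, there is $j$ with $X'\cap\m^jX\subseteq\m^iX'$. The same holds for $\tau(\m)\subset U(\nb)$.

For a $U(\nb)$-module $X$, the space $\DD_\eta X$ consists of the functionals that kill some $\tau(\m)^iX$. Hence $\DD_\eta$ is exact on finitely generated $U(\nb)$-modules.

Next, if $X$ is an injective $U(\n)$-module, then so is $(X)_\eta$. Indeed, a map from a left ideal $\mf a$ to $(X)_\eta$ kills some $\m^i\mf a$, hence some $\mf a\cap\m^j$. It therefore extends to a map $U(\n)/\m^j\to X$, whose image lies in $(X)_\eta$.

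Take a resolution $P_\bullet\to V'$ by finitely generated free $U(\nb)$-modules. Then $P_\bullet^*$ and $\DD_\eta P_\bullet$ are injective resolutions of $V'^*$ and $\DD_\eta V'$ over $U(\n)$. They receive the same maps from any finite-dimensional $\n$-module $E$ with $E=(E)_\eta$. Thus
\[
\Ext^k_\g\bigl(U(\g)\otimes_{U(\n)}E,\ V'^*/\DD_\eta V'\bigr)=0\quad\text{for all }k.
\]
Since $U(\g)$ is Noetherian, $V$ has a resolution by such induced modules. So $\Ext^k_\g(V,V'^*/\DD_\eta V')=0$ for all $k$.
\end{proof}

\subsection{Jacquet modules}\label{sec:jacquet}
Choose $h_0\in\h$ with $\alpha(h_0)=-1$ for all $\alpha\in\Pi$. Grade $\g=\bigoplus_j\g(j)$ and $U(\g)$ by the eigenvalues of $\ad h_0$, so that $\nb$ has positive degrees. For $V\in\N$, put $V^{\ge k}=U(\nb)_{\ge k}V$. The PBW theorem gives $\g(j)V^{\ge k}\subseteq V^{\ge k+j}$. There are surjections of $\h$-modules
\begin{equation}\label{eq:gr}
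U(\nb)_k\otimes V/\nb V\longrightarrow V^{\ge k}/V^{\ge k+1},
\end{equation}
which are bijective if $V$ is free over $U(\nb)$.

By Lemma \ref{lem:free} and \eqref{eq:gr}, each $V/V^{\ge k}$ is finite-dimensional. For $a\in\C$, its generalized $a$-eigenspace for $h_0$ stabilizes as $k\to\infty$. Call the stable space $V_a$, and write $v\mapsto v_a$ for the resulting surjection $V\to V_a$.

\begin{definition}
The \emph{Jacquet module} of $V$ is $JV=\bigoplus_aV_a$, with action $Xv_a=(Xv)_{a+j}$ for $X\in\g(j)$.
\end{definition}

The numbers $a$ with $V_a\neq0$ lie in finitely many sets $c+\Z_{\ge0}$. So every nonzero subquotient of $JV$ contains a highest weight vector. The action of $Z(\g)$ confines the weight of this vector to a fixed finite set. Since the $V_a$ are finite-dimensional, $JV$ has finite length and lies in $\N(0)$.

If $V\in\N(0)$, then $V$ is a finite iterated extension of modules $L(\mu)$, and so $JV=V$. Finally, comparing characters by \eqref{eq:gr} and Lemma \ref{lem:free} gives
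\begin{equation}\label{eq:JM}
[JM(\lambda,\eta)]=\sum_{w\in W_\eta}[M(w\cdot\lambda)].
\end{equation}

\section{Geometric preliminaries}\label{sec:geom}

We need two known geometric facts, and include short proofs of both.

\subsection{Invariants of two parabolic subgroups}
The first is a form of the condition $(\star)$ for rings of invariants; see \cite{EKLP}.

\begin{lemma}\label{lem:invariants}
For $I,I'\subseteq\Pi$ and $K=I\cap I'$, the map $Z_I\otimes Z_{I'}\to Z_K$ is surjective.
\end{lemma}

\begin{proof}
Put $S=S(\h)$. After shifting by $\rho$, we must show that $S^{W_I}S^{W_{I'}}=S^{W_K}$. Let $P_I$ denote the standard parabolic subgroup of the adjoint group $G$. By Borel's theorem, $H^*(G/P_I,\C)=S^{W_I}/S^W_+S^{W_I}$, compatibly with pullback.

The fibre $P_I/P_K$ of $G/P_K\to G/P_I$ embeds in $G/P_{I'}$, because $P_I\cap P_{I'}=P_K$. Its image is a closed union of Bruhat cells, so $H^*(G/P_{I'})\to H^*(P_I/P_K)$ is surjective. The Leray--Hirsch theorem gives
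\[
S^{W_K}=S^{W_I}S^{W_{I'}}+S^W_+S^{W_K},
\]
and induction on degree finishes the proof.
\end{proof}

\subsection{The nilpotent Toda variety}
Fix $\eta,\zeta\in\ch\n$. For the rest of the paper, set
\[
K=\Pi_\eta\cap\Pi_\zeta,\qquad m=|W_K|=|W_\eta\cap W_\zeta|,
\]
and choose a homogeneous basis $b_1,\dots,b_m$ of $S(\h)$ over $S(\h)^{W_K}$.

Let $\C[q]$ be the polynomial ring in variables $q^\alpha$, $\alpha\in\Pi$. Define an algebra map $\sigma:S(\lev_K)\to\C[q]\otimes S(\h)$ by
\[
h\mapsto h\quad(h\in\h),\qquad y_\alpha\mapsto\eta(x_\alpha)q^\alpha,\quad x_\alpha\mapsto\zeta(x_\alpha)\quad(\alpha\in K),
\]
sending all other root vectors to zero. Let $C$ be the quotient of $\C[q]\otimes S(\h)$ by the ideal generated by $\sigma(S(\lev_K)^{\lev_K}_+)$. The following lemma and its proof are due to Kostant \cite{Ko3}.

\begin{lemma}\label{lem:domain}
The ring $C$ is an integral domain of dimension $r$.
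\end{lemma}

\begin{proof}
Filter by degree in $\h$ and apply Chevalley's restriction theorem. This shows that the $b_i$ form a basis of $\C[q]\otimes S(\h)$ over $\C[q]\otimes S(\lev_K)^{\lev_K}$. So $C$ is free of rank $m$ over $\C[q]$, and it suffices to show that $C$ becomes a domain when the $q^\alpha$ are inverted.

The center of $\lev_K$ vanishes in $C$, and the variables $q^\alpha$ with $\alpha\notin K$ do not occur in the relations. We may therefore replace $\g$ by $[\lev_K,\lev_K]$ and assume $K=\Pi$.

Identify $\g^*$ with $\g$ by the Killing form. Put $e=\sum_{\alpha\in\Pi} x_\alpha$, and let $T\subset G$ be the maximal torus. The localization of $C$ is the coordinate ring of the scheme-theoretic intersection
\[
X=(f+\h+\n)\cap(\nb+\h+\Ad(T)e)\cap\mathrm{Nil}.
\]
Here $f$ is a sum of nonzero multiples of the $y_\alpha$, $\alpha\in\Pi$, and $\mathrm{Nil}$ is the zero fibre of $\g\to\g/\!/G$.

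Let $N$ and $\bar B$ be the subgroups with Lie algebras $\n$ and $\h+\nb$. Kostant's slice theorem \cite{Ko1,Ko2} says that $f+\h+\n\to\g/\!/G$ is a trivial principal $N$-bundle. Hence $n\mapsto\Ad(n)f$ is an isomorphism of schemes from $N$ to $(f+\h+\n)\cap\mathrm{Nil}$. Since $T$ acts freely on $\Ad(T)e$, the same theorem for the opposite Borel subalgebra shows that $b\mapsto\Ad(b)e$ identifies $\bar B$ with $(\nb+\h+\Ad(T)e)\cap\mathrm{Nil}$. Setting $g=b^{-1}n$, we get
\[
X\cong\{g\in\bar BN:\Ad(g)f=e\}.
\]
This is an open subscheme of a coset of the centralizer of $f$, and it is nonempty because $C$ is free over $\C[q]$. The centralizer of a regular nilpotent element in the adjoint group is smooth and connected \cite{Ko1}. So $X$ is integral.
\end{proof}

\section{Lie algebra homology of pairs of Whittaker modules}\label{sec:homology}

In this section we attach connections on $T$ to a pair of modules and find their composition factors.

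The ring $\C[T]$ has basis $q^\beta$, $\beta\in\Z\Sigma$, where $q^\beta$ pulls back to the function $e^{-\beta}$ on $\h$. Its ring of differential operators is $\D=\C[T]\otimes U(\h)$. We write $\partial_h$ for the operator given by $h\in U(\h)$, so that $[\partial_h,q^\beta]=-\beta(h)q^\beta$ for $h\in\h$. Let $\D^+$ be the subring $\C[q]\otimes U(\h)$. A \emph{connection} is a $\D$-module which is finitely generated over $\C[T]$. Every connection is projective over $\C[T]$.

\begin{definition}
For $\g$-modules $V$ and $V'$, let $X\in\g_\beta$ (with $\beta\in\Sigma\cup\{0\}$) and $\partial_h$ (with $h\in\h$) act on $\C[T]\otimes V\otimes V'$ by
\begin{align*}
X(f\otimes v\otimes v')&=f\otimes Xv\otimes v'-q^{-\beta}f\otimes v\otimes\tau(X)v',\\
\partial_h(f\otimes v\otimes v')&=\partial_hf\otimes v\otimes v'+f\otimes v\otimes hv'.
\end{align*}
These actions of $\g$ and $\D$ commute, since $\tau(X)$ has weight $-\beta$. We obtain $\D$-modules
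\[
\T_k(V,V')=H_k(\g,\C[T]\otimes V\otimes V').
\]
\end{definition}

There are long exact sequences in each variable. As a $\C[T]$-module, $\T_0(V,V')$ is generated by bilinear symbols $[v,v']$ subject to
\begin{equation}\label{eq:relation}
[Xv,v']=q^{-\beta}[v,\tau(X)v'],\qquad X\in\g_\beta .
\end{equation}
Exchanging the two entries turns the relation for $X$ into the relation for $\tau(X)$. Also $\partial_h[v,v']=[v,hv']=[hv,v']$. Hence there is a natural isomorphism of $\D$-modules
\begin{equation}\label{eq:flip}
\T_0(V,V')\cong\T_0(V',V).
\end{equation}

Define a linear map $\theta$ from the weight zero part of $U(\g)$ to $\D^+$ by
\[
\theta(\bar nhn)=\eta(\tau(\bar n))\,\zeta(n)\,q^\beta\partial_h
\qquad\bigl(\bar n\in U(\nb)_{-\beta},\ h\in U(\h),\ n\in U(\n)_\beta\bigr).
\]
This expression vanishes unless $\beta\in\Z K$.

\begin{lemma}\label{lem:universal}\leavevmode
\begin{enumerate}[label=(\roman*)]
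\item We have $\T_k(Q_\eta,Q_\zeta)=0$ for $k>0$. The $\D$-module $\T_0(Q_\eta,Q_\zeta)$ is free on $[\omega_\eta,\omega_\zeta]$.
\item The map $\theta:Z_K\to\D^+$ is an algebra homomorphism. The algebra $Z_\eta\otimes Z_\zeta$ acts on $\T_0(Q_\eta,Q_\zeta)=\D$ by right multiplication, through $Z_\eta\otimes Z_\zeta\to Z_K\to\D$.
\item The $\partial_{b_i}$ form a basis of $\D^+$ over $\C[q]\otimes Z_K$, and of $\D$ over $\C[T]\otimes Z_K$. Here functions act on the left and $Z_K$ acts on the right.
\end{enumerate}
\end{lemma}

\begin{proof}
By the tensor identity and Shapiro's lemma,
\[
\T_k(Q_\eta,Q_\zeta)=H_k(\n,\C_\eta\otimes\C[T]\otimes Q_\zeta),
\]
where $x_\alpha$ acts by $\eta(x_\alpha)-q^{-\alpha}y_\alpha$. By PBW, this $U(\n)$-module is free on the subspace $\C[T]\otimes U(\h)\omega_\zeta$. This proves (i).

For $u$ of weight zero, \eqref{eq:relation} gives
\[
[\omega_\eta,u\omega_\zeta]=\theta(u)[\omega_\eta,\omega_\zeta],\qquad
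[u\omega_\eta,\omega_\zeta]=\theta(\tau(u))[\omega_\eta,\omega_\zeta].
\]
So an element $z$ of $Z_\eta$ or $Z_\zeta$ acts by right multiplication by $\theta(z)$. In particular, $\theta$ is multiplicative on $Z_\zeta$. The map $\theta$ does not change if we set $\zeta(x_\alpha)=0$ for the simple roots outside $K$. So it is multiplicative on $Z_K$ as well. By \eqref{eq:HC}, its restrictions to $Z_\eta$ and $Z_\zeta$ factor through $Z_K$. This proves (ii).

For (iii), filter by the order of differential operators. The principal symbol of $\theta(z)$ is the top homogeneous part of $z_0$, and these parts span $S(\h)^{W_K}$. So the claim follows from the choice of the $b_i$.
\end{proof}

\begin{definition}
For $\nu\in\h^*$, the \emph{Toda connection} is $\E_\nu=\D\otimes_{Z_K}\C_\nu$. It is free over $\C[T]$ with basis $\partial_{b_1},\dots,\partial_{b_m}$.
\end{definition}

\begin{theorem}\label{thm:homology}
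If the orbits $W_\eta\cdot\lambda$ and $W_\zeta\cdot\mu$ have a common element $\nu$, then
\[
\T_k(M(\lambda,\eta),M(\mu,\zeta))\cong\E_\nu^{\oplus\binom rk}.
\]
If they are disjoint, then all these homology groups vanish.
\end{theorem}

\begin{proof}
Put $A=Z_\eta\otimes Z_\zeta$, and take a free $A$-resolution of $\C_\lambda\otimes\C_\mu$. Tensor it over $A$ with $\C[T]\otimes Q_\eta\otimes Q_\zeta$. By Lemma \ref{lem:free}, the result is a resolution of $\C[T]\otimes M(\lambda,\eta)\otimes M(\mu,\zeta)$. By Lemma \ref{lem:universal}, its terms have no higher $\g$-homology, and
\begin{align*}
\T_k(M(\lambda,\eta),M(\mu,\zeta))&\cong\Tor_k^A(\D,\C_\lambda\otimes\C_\mu)\\
&\cong\D\otimes_{Z_K}\Tor_k^A(Z_K,\C_\lambda\otimes\C_\mu).
\end{align*}

The rings $A$ and $Z_K$ are polynomial rings in $2r$ and $r$ variables. By Lemma \ref{lem:invariants}, $\Spec Z_K$ is a smooth closed subvariety of codimension $r$ in $\Spec A$. It contains the point given by $(\lambda,\mu)$ exactly when the two orbits meet.

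If it does not contain this point, the Tor groups vanish. If it does, it is cut out near the point by a regular sequence of length $r$. The Koszul complex then shows that $\Tor_k^A(Z_K,\C_\lambda\otimes\C_\mu)$ has dimension $\binom rk$. The ring $A$ acts on this space by evaluation at the point, so its quotient $Z_K$ acts through $\nu$.
\end{proof}

For generic eigenvalues, the next statement is related to \cite[Thm.~1.6]{BEG}; see also \cite{Gi} for bi-Whittaker modules on the group. We need it for all eigenvalues.

\begin{proposition}\label{prop:irreducible}
For every $\nu\in\h^*$, the $\D$-module $\E_\nu$ is simple.
\end{proposition}

\begin{proof}
Filter $\D^+$ by giving $q^\alpha$ degree $2$ for $\alpha\in\Pi$, and $\partial_h$ degree $1$ for $h\in\h$. Then $\gr\D^+=\C[q]\otimes S(\h)$.

Consider a PBW monomial of weight zero on which $\theta$ does not vanish. Its only root vectors are $x_\alpha,y_\alpha$ with $\alpha\in K$, and it contains $x_\alpha$ and $y_\alpha$ equally often. So $\theta$ preserves its degree. It follows that if $z\in Z_K$ has degree $d$, then $\theta(z)$ has degree $d$ and symbol $\sigma(\gr z)$. Therefore the associated graded module of $\E^+=\D^+\otimes_{Z_K}\C_\nu$ is a quotient of $C$. By Lemma \ref{lem:universal}(iii), $\E^+$ embeds in $\E_\nu$ and spans it over $\C[T]$.

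Suppose that $\E'\subset\E_\nu$ is a nonzero proper submodule. Then $\E'\cap\E^+\ne0$. Put $X=\E^+/(\E'\cap\E^+)$. Then $\gr X$ is a proper quotient of $C$, so $X$ has Gelfand--Kirillov dimension less than $r$ by Lemma \ref{lem:domain}.

On the other hand, $X$ is a nonzero submodule of the connection $\E_\nu/\E'$, so it is torsion-free over $\C[q]$. It thus contains a copy of $\C[q]$ and has dimension at least $r$. This is a contradiction.
\end{proof}

Let $\mc C$ be the category of finite length $\D$-modules whose composition factors are among the $\E_\nu$. Write $\E|_1$ for the fibre of a connection at $1\in T$.

\begin{corollary}\label{cor:fibre}
Let $V\in\N(\eta)$ and $V'\in\N(\zeta)$. Then every $\T_k(V,V')$ lies in $\mc C$, and there is a natural isomorphism
\[
\Ext^k_\g(V,V'^*)\cong\bigl(\T_k(V,V')|_1\bigr)^*.
\]
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:homology} and Proposition \ref{prop:irreducible}, by d\'evissage in each variable.

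The Chevalley--Eilenberg complex computing $\T_\bullet(V,V')$ is thus a bounded complex of free $\C[T]$-modules with projective homology. Such a complex splits. So $\T_k(V,V')|_1=H_k(\g,V\otimes V')$, where $X\in\g$ acts by $X\otimes1-1\otimes\tau(X)$. The dual of this space is $H^k(\g,\Hom_\C(V,V'^*))=\Ext^k_\g(V,V'^*)$.
\end{proof}

Applying the automorphism $-\tau$ of $\g$ to $H_k(\g,V\otimes V')$ also gives
\begin{equation}\label{eq:symmetry}
\Ext^k_\g(V,V'^*)\cong\Ext^k_\g(V',V^*).
\end{equation}

\section{Contravariant pairings of standard Whittaker modules}\label{sec:standard}

We now prove the first theorem of the introduction, with explicit coordinates on the space of pairings. We then show that the factor $m$ persists for all modules.

\begin{theorem}\label{thm:standard}
Let $\lambda,\mu\in\h^*$ and $\eta,\zeta\in\ch\n$. The space $\Ext^k_\g(M(\lambda,\eta),M(\mu,\zeta)^*)$ has dimension $m\binom rk$ if $W_\eta\cdot\lambda$ meets $W_\zeta\cdot\mu$, and is zero otherwise. In the first case, the map
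\[
\Psi(M(\lambda,\eta),M(\mu,\zeta))\to\C^m,\qquad
\langle\cdot,\cdot\rangle\mapsto\bigl(\langle\omega_\eta,b_i\omega_\zeta\rangle\bigr)_{i=1}^m
\]
is an isomorphism.
\end{theorem}

\begin{proof}
The dimensions follow from Theorem \ref{thm:homology} and Corollary \ref{cor:fibre}. In degree zero, the basis $\partial_{b_i}$ of $\E_\nu$ corresponds to the classes $[\omega_\eta,b_i\omega_\zeta]$.
\end{proof}

\begin{theorem}\label{thm:splitting}
There is a $\D$-module $\mc H_0$, depending only on $\eta$ and $\zeta$, such that
\[
\Ext^k_\g(V,V'^*)\cong\Hom_\D(\T_k(V,V'),\mc H_0)^{\oplus m}
\]
for all $k$, naturally in $V\in\N(\eta)$ and $V'\in\N(\zeta)$. In particular, the dimension of this space is finite and divisible by $m$.
\end{theorem}

\begin{proof}
The entire functions on $\h$ form a $\D$-module. Let $\mc H$ be the sum of its submodules that lie in $\mc C$. Since $\h$ is simply connected, a flat connection has a unique solution on $\h$ with any given initial value. So evaluation at $0$ gives a natural isomorphism
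\[
\Hom_\D(\E,\mc H)\cong(\E|_1)^*,\qquad\E\in\mc C.
\]

Work in the category of $\D$-modules that are sums of submodules lying in $\mc C$. This is a locally finite Grothendieck category, so injective hulls exist and Baer's criterion applies \cite{Ga}. The functor $\Hom_\D(-,\mc H)$ is exact on $\mc C$, so $\mc H$ is injective. Hence it is the injective hull of its socle.

Every simple object of $\mc C$ has rank $m$ and endomorphism ring $\C$. It therefore occurs exactly $m$ times in the socle of $\mc H$. Let $\mc H_0$ be the injective hull of the direct sum of one simple object from each isomorphism class. Then $\mc H\cong\mc H_0^{\oplus m}$, and Corollary \ref{cor:fibre} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:radicals}
Let $V$ and $V'$ be quotients of $M=M(\lambda,\eta)$ and $M'=M(\mu,\zeta)$. Then $\Psi(V,V')$ is either zero or equal to $\Psi(M,M')$. All nonzero contravariant pairings between $M$ and $M'$ have the same left radical and the same right radical.
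\end{corollary}

\begin{proof}
The subspace $\Psi(V,V')\subseteq\Psi(M,M')$ has dimension divisible by $m$, and $\dim\Psi(M,M')\le m$. This proves the first claim. Apply it to the quotients by the two radicals of one nonzero pairing. It follows that these radicals are contained in those of every other pairing.
\end{proof}

\section{Contravariant pairings of arbitrary modules}\label{sec:general}

To treat arbitrary objects, we restrict $\T_0$ to the curve on which all $q^\alpha$, $\alpha\in\Pi$, equal a single variable $t$. We then expand its solutions at $t=0$.

\begin{theorem}\label{thm:series}
Let $V,V'\in\N$. For $\psi\in\Psi(JV,JV')$, $v\in V$ and $v'\in V'$, the series $\langle v,v'\rangle_\psi=\sum_a\psi(v_a,v'_a)$ converges absolutely. The map $\psi\mapsto\langle\cdot,\cdot\rangle_\psi$ is a natural isomorphism
\[
\Psi(JV,JV')\xrightarrow{\ \sim\ }\Psi(V,V').
\]
\end{theorem}

\begin{proof}
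Let $\mc S$ be the $\C[t^{\pm1}]$-module generated by bilinear symbols $[v,v']$ subject to
\[
[Xv,v']=t^j[v,\tau(X)v'],\qquad X\in\g(j).
\]
The dual of $\mc S/(t-1)\mc S$ is $\Psi(V,V')$. The operator
\[
\nabla(f[v,v'])=t\tfrac{df}{dt}[v,v']+f[v,h_0v']
\]
preserves the relations, so it acts on $\mc S$. For $u\in U(\nb)$ of degree $j$, we have
\begin{equation}\label{eq:lower}
[uv,v']=t^j[v,\tau(u)v'],\qquad[v,uv']=t^j[\tau(u)v,v'].
\end{equation}

\emph{Step 1: the singularity at $t=0$ is regular.}
Let $\Lambda\subseteq\mc S$ be the $\C[t]$-span of all symbols. It is stable under $\nabla$. By Lemma \ref{lem:free}, there are finite-dimensional $\n$-stable subspaces $E\subseteq V$ and $E'\subseteq V'$ which generate these modules over $U(\nb)$.

The first relation in \eqref{eq:lower} shows that $\Lambda$ is spanned by the symbols with $v\in E$. The second then shows that it is spanned by those with $v\in E$ and $v'\in E'$. So $\Lambda$ is finitely generated over $\C[t]$, and $\mc S$ is finitely generated over $\C[t^{\pm1}]$.

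Since $\mc S$ carries a connection, it is torsion-free. Hence $\Lambda$ has a $\C[t]$-basis $e_1,\dots,e_n$, which is also a basis of $\mc S$. Write $\nabla e_i=\sum_l\Omega_{il}(t)e_l$, with $\Omega_{il}\in\C[t]$.

\emph{Step 2: formal solutions correspond to pairings between $V$ and $V'$.}
Let $\mc R$ be the ring of formal sums $\sum_ap_a(s)e^{as}$, where $p_a\in\C[s]$ and $a$ runs over a finite union of sets $c+\Z_{\geq0}$. It contains $\C((t))$ through $t=e^s$. The kernel of $d/ds$ on $\mc R$ is $\C$.

Let $\mathrm{Sol}$ be the space of $\C[t^{\pm1}]$-linear maps $F:\mc S\to\mc R$ with $F\nabla=\frac d{ds}F$. Such a map amounts to a solution $y=(F(e_i))_i\in\mc R^n$ of $dy/ds=\Omega(e^s)y$.

By Fuchs's theorem \cite[Ch.~4, \S\S1--2]{CL}, this system has a fundamental matrix $Y=P(e^s)e^{sR}$. Here $R$ is constant, and $P(t)$ is holomorphic and invertible on $\C^\times$, with at most a pole at $0$. Expanding $P$, we may regard $Y$ as an element of $GL_n(\mc R)$. For any formal solution $y$, the vector $Y^{-1}y$ has zero derivative, so $y\in Y\C^n$.

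Consequently every value of $F$ is a series that converges absolutely at $s=0$. As $P(1)$ is invertible, evaluation at $s=0$ is an isomorphism $\mathrm{Sol}\to\Psi(V,V')$.

\emph{Step 3: formal solutions correspond to pairings between $JV$ and $JV'$.}
Given $\psi\in\Psi(JV,JV')$, put
\[
F_\psi[v,v']=\sum_a\psi(v_a,e^{sh_0}v'_a)\in\mc R.
\]
For $X\in\g(j)$ we have $\tau(X)e^{sh_0}=e^{js}e^{sh_0}\tau(X)$ on $JV'$. So $F_\psi$ respects the relations of $\mc S$ and lies in $\mathrm{Sol}$. It determines $\psi$, because $V\to V_a$ and $V'\to V'_a$ are surjective and $\psi(V_a,V'_b)=0$ for $a\ne b$.

Conversely, let $F\in\mathrm{Sol}$. Write $F_a(v,v')\in\C[s]e^{as}$ for the term of $F[v,v']$ with exponent $a$. All the values $F[v,v']$ lie in $\sum_i\C[t]F(e_i)$. So for fixed $a$, the bilinear map $F_{a-j}$ vanishes identically for large $j$. By \eqref{eq:lower}, $F_a$ factors through $V/V^{\ge k}\times V'/V'^{\ge k}$ for large $k$. Moreover,
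\[
F_a(h_0v,v')=F_a(v,h_0v')=\tfrac d{ds}F_a(v,v').
\]
For $b\ne a$, the operator $d/ds-b$ is injective on $\C[s]e^{as}$. Hence $F_a$ factors through $V_a\times V'_a$.

Define $\psi(v_a,v'_a)=F_a(v,v')|_{s=0}$, and let $\psi(V_a,V'_b)=0$ for $a\neq b$. The identity
\[
F_a(Xv,v')=e^{js}F_{a-j}(v,\tau(X)v'),\qquad X\in\g(j),
\]
shows that $\psi$ is contravariant. Taylor's formula gives $F_a(v,v')=\psi(v_a,e^{sh_0}v'_a)$, so $F=F_\psi$.

The composite of the bijections in Steps 3 and 2 is $\psi\mapsto\langle\cdot,\cdot\rangle_\psi$. Naturality is clear from the formula.
\end{proof}

\begin{corollary}\label{cor:comparison}
Let $V,V'\in\N$ and $\eta\in\ch\n$.
\begin{enumerate}[label=(\roman*)]
\item There is a natural isomorphism $\DD_\eta V'\cong\DD_\eta JV'$.
\item The module $\DD_\eta V'$ lies in $\N(\eta)$, and
\[
[\DD_\eta M(\mu,\zeta)]=\sum_{w\in W_\zeta}[M(w\cdot\mu,\eta)].
\]
\item For all $k$, we have $\Ext^k_\g(V,V'^*)\cong\Ext^k_\g(JV,(JV')^*)$.
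\end{enumerate}
\end{corollary}

\begin{proof}
Let $X\in\N(\eta)$. Since $JJV'=JV'$, Theorem \ref{thm:series} gives natural isomorphisms
\[
\Hom_\g(X,\DD_\eta V')\cong\Psi(JX,JV')\cong\Hom_\g(X,\DD_\eta JV').
\]
Passing to inverse limits extends the composite to all $X$ that are unions of submodules in $\N(\eta)$. Both targets are such unions, so Yoneda's lemma gives (i).

The module $JV'$ has finite length, with factors of the form $L(\nu)$. So (ii) follows from (i), the exactness of $\DD_\eta$, Proposition \ref{prop:backelin} and \eqref{eq:JM}.

For (iii), we may assume $V\in\N(\eta)$. By Lemma \ref{lem:AR} and (i), we can replace $V'$ by $JV'$. By \eqref{eq:symmetry}, the same argument lets us replace $V$ by $JV$.
\end{proof}

\section{Duality and costandard modules}\label{sec:duality}

We now apply Theorem \ref{thm:splitting} with $\zeta=\eta$, so that $m=|W_\eta|$.

\begin{theorem}\label{thm:duality}
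There is an exact contravariant functor $V\mapsto V^\vee$ on $\N(\eta)$, with natural isomorphisms
\[
(V^*)_\eta\cong(V^\vee)^{\oplus|W_\eta|},\qquad V\cong V^{\vee\vee}.
\]
It fixes every simple object up to isomorphism and preserves annihilators in $Z(\g)$. For all $V,V'\in\N(\eta)$ and all $k$,
\[
\Ext^k_\g(V,V'^*)\cong\Ext^k_\g(V,V'^\vee)^{\oplus|W_\eta|}.
\]
\end{theorem}

\begin{proof}
Put $\Psi_0(V,V')=\Hom_\D(\T_0(V,V'),\mc H_0)$. Theorem \ref{thm:splitting} gives
\[
\Hom_\g(V,\DD_\eta V')\cong\Psi_0(V,V')^{\oplus m},
\]
naturally in both variables. By Corollary \ref{cor:comparison}, $\DD_\eta V'$ lies in $\N(\eta)$. By Yoneda's lemma, projection to the first summand comes from a natural idempotent endomorphism of $\DD_\eta V'$. Define $V'^\vee$ to be its image.

Then $V'^\vee$ represents $\Psi_0(-,V')$, and $\DD_\eta V'\cong(V'^\vee)^{\oplus m}$ naturally. Exactness and the formula for $\Ext$ now follow from Lemma \ref{lem:AR}.

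By Corollary \ref{cor:comparison}(ii), $[\DD_\eta V]=m[V]$ when $V$ is standard, and hence for all $V$. So $[V^\vee]=[V]$. In particular, $L^\vee\cong L$ for simple $L$.

By \eqref{eq:flip}, there is a natural isomorphism $\Hom_\g(V,V'^\vee)\cong\Hom_\g(V',V^\vee)$. The identity of $V^\vee$ therefore corresponds to a natural map $V\to V^{\vee\vee}$. For simple $V$ this map is nonzero, so it is an isomorphism. By exactness and induction on length, it is an isomorphism for all $V$.

Finally, an element of $Z(\g)$ that kills $V$ also kills $V^\vee\subseteq V^*$. The converse follows from $V\cong V^{\vee\vee}$.
\end{proof}

In \cite{BR2}, the costandard modules attached to $M(\lambda,\eta)$ are defined as $\DD_\eta M(w\cdot\lambda)$ for $w\in W_\eta$. For regular $\lambda+\rho$, they are shown there to be independent of $w$ and to be determined by their socle and composition factors.

\begin{corollary}\label{cor:costandard}
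Let $\lambda\in\h^*$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item If $X\in\N(\eta)$ has socle $L(\lambda,\eta)$ and $[X]=[M(\lambda,\eta)]$, then $X\cong M(\lambda,\eta)^\vee$.
\item For all $w\in W_\eta$, we have $\DD_\eta M(w\cdot\lambda)\cong M(\lambda,\eta)^\vee$.
\item The space $\Ext^k_\g(M(\mu,\eta),M(\lambda,\eta)^\vee)$ has dimension $\binom rk$ if $\mu\in W_\eta\cdot\lambda$, and is zero otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the module $X^\vee$ has simple head $L(\lambda,\eta)$ and the same composition factors as $M(\lambda,\eta)$. By Proposition \ref{prop:facts}(iii), its generalized $\z$-weight space for $\lambda|_\z$ is isomorphic to $Y(\lambda,\eta)$ and is killed by $\n^\eta$. This space has nonzero image in the head. So the induced map $M(\lambda,\eta)\to X^\vee$ is surjective. It is bijective because the lengths agree.

The module $\DD_\eta M(w\cdot\lambda)$ has class $[M(\lambda,\eta)]$ by Corollary \ref{cor:comparison}(ii). By Theorem \ref{thm:standard} with $\zeta=0$, the only standard module in $\N(\eta)$ with a nonzero map to it is $M(\lambda,\eta)$, and this map is unique up to scalar. Its socle is therefore $L(\lambda,\eta)$, and (ii) follows from (i).

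Part (iii) follows from (ii), Lemma \ref{lem:AR} and Theorem \ref{thm:standard}.
\end{proof}

\section{Contravariant pairings of simple modules}\label{sec:simple}

We return to arbitrary $\eta$ and $\zeta$. A nonzero contravariant pairing between simple modules is automatically nondegenerate.

\begin{theorem}\label{thm:simple}
Put $L=L(\lambda,\eta)$, $L'=L(\mu,\zeta)$ and $O=W_\eta\cdot\lambda\cap W_\zeta\cdot\mu$.
\begin{enumerate}[label=(\roman*)]
\item The dimension of $\Psi(L,L')$ is $0$ or $|W_\eta\cap W_\zeta|$. It is $0$ if $O$ is empty.
\item If $O$ contains a weight that is both $\eta$-antidominant and $\zeta$-antidominant, then $\Psi(L,L')\ne0$.
\item If one of $\Pi_\eta,\Pi_\zeta$ contains the other, then the converse of \textup{(ii)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{thm:standard} and Corollary \ref{cor:radicals}.

Let $\nu$ be a weight as in (ii). By Theorem \ref{thm:series} and Proposition \ref{prop:backelin},
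\[
\Hom_\g(JL,L(\nu))=\Psi(JL,L(\nu))\cong\Hom_\g(L,\DD_\eta L(\nu))\neq0.
\]
So $L(\nu)$ is a quotient of $JL$, and likewise of $JL'$. Its Shapovalov form pulls back to a nonzero element of $\Psi(JL,JL')\cong\Psi(L,L')$.

For (iii), we may assume $\Pi_\zeta\subseteq\Pi_\eta$. Suppose that $\Psi(L,L')\ne0$. Then $L$ embeds in $\DD_\eta L'\cong\DD_\eta JL'$. By Proposition \ref{prop:backelin}, $JL'$ has a composition factor $L(\nu)$ such that $\nu\in W_\eta\cdot\lambda$ and $\nu$ is $\eta$-antidominant.

This weight is also $\zeta$-antidominant, so $L(\nu,\zeta)$ is a composition factor of $\DD_\zeta JL'\cong\DD_\zeta L'$. By Theorem \ref{thm:duality}, the latter module is a sum of copies of $L'$. Hence $\nu\in W_\zeta\cdot\mu$.
\end{proof}

\begin{remark}
The hypothesis in (iii) cannot be dropped. Let $\g=\mf{sl}_3$, $\Pi_\eta=\{\alpha\}$ and $\Pi_\zeta=\{\beta\}$. Proposition \ref{prop:backelin} and the composition factors of Verma modules give $[L(0,\eta)]=[M(0,\eta)]-[M(s_\beta\cdot0,\eta)]$. Corollary \ref{cor:comparison}(ii) then yields
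\[
[\DD_\zeta L(0,\eta)]=[M(s_\alpha\cdot0,\zeta)]-[M(s_\alpha s_\beta\cdot0,\zeta)]=[L(s_\alpha\cdot0,\zeta)].
\]
So $L(0,\eta)$ and $L(s_\alpha\cdot0,\zeta)$ admit a nonzero pairing. Here $O=\{s_\alpha\cdot0\}$, and this weight is not $\zeta$-antidominant.

For incomparable $\Pi_\eta$ and $\Pi_\zeta$, Theorem \ref{thm:series} still reduces the question for simple modules to $\N(0)$. We do not know a general answer in terms of the weights alone.
\end{remark}

\end{document}
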